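\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz-cd}
\usepackage{setspace}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sep}{\mathrm{sep}}

\title{The quantitative coarse Baum--Connes conjecture\\ for free products via a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Deng and Toyota that the quantitative coarse Baum--Connes conjecture passes from two uniformly locally finite metric spaces to their free product. Word length defines a circle action on the obstruction algebra, and the Pimsner--Voiculescu sequence for the dual action replaces the controlled Mayer--Vietoris arguments. The same proof gives the converse.
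\end{abstract}

\onehalfspacing

\section{Introduction}

Elliptic operators on an open manifold have indices in the $K$-theory of its Roe algebra \cite{Roe93}. For a metric space $X$ of bounded geometry, the coarse Baum--Connes conjecture predicts that this $K$-theory is computed by the assembly map
$$\mu:KX_*(X)\to K_*(C^*(X)).$$
Yu proved that $\mu$ is bijective when $X$ has finite asymptotic dimension \cite{Yu98} and, more generally, when $X$ embeds coarsely into Hilbert space \cite{Yu00}. Since there are counterexamples \cite{HLS02}, one would like to know which constructions preserve the conjecture.

Free products of groups preserve both of Yu's hypotheses, by work of Bell--Dranishnikov \cite{BD01} and Chen--Dadarlat--Guentner--Yu \cite{CDGY03}. They also preserve the Baum--Connes conjecture with coefficients, by Oyono-Oyono's theorem on actions on trees \cite{OO01}. Fukaya and Matsuka \cite{FM23} defined free products of metric spaces and treated symmetric geodesic coarsely convex factors. Deng and Toyota \cite{DT26} then obtained a permanence theorem with no geometric assumption on the factors. It concerns the quantitative form of the conjecture, and it is the implication $(1)\Rightarrow(2)$ below.

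\begin{theorem}\label{main}
For uniformly locally finite metric spaces $X$ and $Y$, the following are equivalent:
\begin{enumerate}[(1)]
\item $X$ and $Y$ satisfy the quantitative coarse Baum--Connes conjecture;
\item $X*Y$ satisfies the quantitative coarse Baum--Connes conjecture;
\item $X*Y$ satisfies the coarse Baum--Connes conjecture.
\end{enumerate}
\end{theorem}

The proof in \cite{DT26} takes place in controlled $K$-theory. It builds two uniformly excisive families of ideals and derives a decomposition lemma from the controlled Mayer--Vietoris theorem of \cite{GWY24}. That lemma is applied inductively to subtrees of the Bass--Serre tree, then to differences of subtrees, and finally to a cover of the tree by annuli whose width depends on the control parameters.

Our argument uses ordinary $K$-theory. We show that deleting the edges which join the copies of $X$ and $Y$ in $X*Y$ does not change the $K$-theory of the obstruction algebra. For words of bounded length this is an induction with the five lemma. To remove the bound, we let the circle act on the obstruction algebra through word length. The crossed product is an increasing union of obstruction algebras of the bounded kind, and Takai duality and the Pimsner--Voiculescu sequence lead back to the original algebra. Apart from these two classical theorems and standard facts about $K$-theory and assembly maps, we use only Zhang's general reformulation of the quantitative conjecture as the ordinary conjecture for countably many separated copies of a space \cite{Zha24}. The proof in \cite{DT26} also starts from a reformulation taken from that paper.

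The use of a gauge action goes back to computations for Cuntz--Krieger algebras \cite{PV80,Cun81}. In the setting of amalgamated free products, Okayasu \cite{Oka02} used it for boundary actions, and Hasegawa \cite{Has16} obtained six-term exact sequences from a Cuntz--Pimsner model. The ideals in our induction are those of the coarse Mayer--Vietoris principle \cite{HRY93}. The geometric observation behind the induction, that the outermost copies of the factors are far apart once a neighborhood of the rest is removed, is the one used in \cite[Lemma~4.1]{DT26}. Our contribution is to apply the gauge action to the obstruction algebra and to identify the crossed product geometrically.

Theorem~\ref{main} also bears on \cite[Question~1.1]{DT26}, which asks whether free products preserve the ordinary conjecture. They always do if and only if the ordinary conjecture implies the quantitative one for every uniformly locally finite space. We do not decide whether this is so.

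Section 2 describes the obstruction algebra in a convenient form. Section 3 collects general facts on circle actions, the quantitative conjecture and ideals. Free products enter in Section 4, where Theorem~\ref{main} is proved.

\section{The Roe algebras and obstruction algebras}

Throughout, a \emph{space} is a countable set $Z$ with a metric, allowed to take the value $\infty$, such that $\sup_z\#B(z;R)<\infty$ for every $R<\infty$. We write $N_R(U)=\{z:d(z,U)\le R\}$ for $U\subset Z$. The symbol $\bigsqcup$ denotes the \emph{separated union}, in which different members are at infinite distance, and $Z^\infty=\bigsqcup_{\mathbb N}Z$. A $*$-homomorphism is a \emph{$K$-equivalence} if it induces isomorphisms on $K_0$ and $K_1$.

The Rips complex $P_k(Z)$ consists of the probability measures on $Z$ whose support has diameter at most $k$. It is a finite-dimensional simplicial complex, and we give it the spherical path metric. Let $\Delta_k(Z)$ be the set of its rational points, and fix a separable infinite-dimensional Hilbert space $\mathcal H$. An operator $T$ on $\ell^2(\Delta_k(Z),\mathcal H)$ has \emph{propagation} $\sup\{d(\xi,\eta):T_{\xi,\eta}\ne0\}$. It is \emph{locally compact} if $\chi_KT$ and $T\chi_K$ are compact for all compact $K\subset P_k(Z)$.

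\begin{definition}[\cite{Roe93,Yu97}]
The \emph{Roe algebra} $C^*(P_k(Z))$ is the norm closure of the locally compact operators of finite propagation. The \emph{localization algebra} $C^*_L(P_k(Z))$ is the closure, in the supremum norm, of the bounded uniformly continuous functions $f:[0,\infty)\to C^*(P_k(Z))$ such that the propagation of $f(t)$ tends to $0$ as $t\to\infty$. The ideal $C^*_{L,0}(P_k(Z))$ is defined by the exact sequence
\begin{equation}\label{ses}
0\to C^*_{L,0}(P_k(Z))\to C^*_L(P_k(Z))\xrightarrow{\ f\mapsto f(0)\ }C^*(P_k(Z))\to0 .
\end{equation}
\end{definition}

\noindent\textbf{The coarse Baum--Connes conjecture} for $Z$ says that evaluation at zero induces an isomorphism
$$\mu:\lim_{k\to\infty}K_*(C^*_L(P_k(Z)))\to\lim_{k\to\infty}K_*(C^*(P_k(Z)))\cong K_*(C^*(Z)).$$

It is convenient to treat all $k$ at once. Put $\Delta(Z)=\bigcup_k\Delta_k(Z)$ and $H_Z=\ell^2(\Delta(Z),\mathcal H)$. Extending operators by zero, we define the \emph{obstruction algebra}
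$$A(Z):=\overline{\bigcup_kC^*_{L,0}(P_k(Z))},$$
a $C^*$-algebra of functions $[0,\infty)\to B(H_Z)$. By \eqref{ses} and the continuity of $K$-theory,
\begin{equation}\label{cbc}
Z\text{ satisfies the coarse Baum--Connes conjecture}\iff K_*(A(Z))=0 .
\end{equation}

For $U\subset Z$, let $q_U$ be the projection of $H_Z$ corresponding to the measures supported in $U$. A \emph{footprint} of a function $f:[0,\infty)\to B(H_Z)$ is a set $\supp\xi\cup\supp\eta\subset Z$ such that $f(t)_{\xi,\eta}\neq0$ for some $t$. The \emph{width} of $f$ is the supremum of the diameters of its footprints.

\begin{lemma}\label{model}
The algebra $A(Z)$ is the closure of the $*$-algebra $A[Z]$ of bounded uniformly continuous functions $f:[0,\infty)\to B(H_Z)$ with $f(0)=0$ such that
\begin{enumerate}[(i)]
\item $f$ has finite width;
\item $\sup\{\|\xi-\eta\|_1:f(t)_{\xi,\eta}\ne0\}\to0$ as $t\to\infty$;
\item $q_Ff(t)q_F$ is compact for every $t$ and every finite $F\subset Z$.
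\end{enumerate}
\end{lemma}

\begin{proof}
As $P_k(Z)$ is finite-dimensional, there is a constant $C$ such that $\|\xi-\eta\|_1\le Cd(\xi,\eta)$ on $P_k(Z)$, and $d(\xi,\eta)\le C\|\xi-\eta\|_1$ on each simplex.

Let $f\in A[Z]$ have width at most $k$. Its nonzero entries join points in a common simplex of $P_k(Z)$, so the propagation of $f(t)$ is finite and tends to $0$. Every compact subset of $P_k(Z)$ lies in $P_k(F)$ for a finite $F$, and $N_k(F)$ is finite, so (iii) gives local compactness. Hence $f\in C^*_{L,0}(P_k(Z))$.

Conversely, piecewise linear approximation on an initial interval shows that $C^*_{L,0}(P_k(Z))$ is the closure of those of its elements whose propagation is bounded in $t$ and tends to $0$. These satisfy (ii) and (iii). They satisfy (i) because points at distance less than $2/C$ have intersecting supports, and a path of bounded length can be cut into a bounded number of such steps.
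\end{proof}

Only condition (i) involves distances in $Z$. The following facts are therefore immediate, and we use them without comment.
\begin{itemize}
\item If $Z'\subset Z$ carries a metric $d'\ge d$, then $A(Z')\subset A(Z)$. If $d'$ is the restriction of $d$, then $A(Z')=q_{Z'}A(Z)q_{Z'}$.
\item $A(U\sqcup V)=A(U)\oplus A(V)$.
\item Bounded scalar functions on $\Delta(Z)$ multiply $A[Z]$ into itself and create no new footprints.
\end{itemize}

\section{Circle actions and the quantitative conjecture}

This section contains the general tools. None of them involves trees or free products.

\subsection{Circle actions and $K$-theory}

Let the circle $\TT$ act continuously on a $C^*$-algebra $D$, and let $\beta$ generate the dual action of $\ZZ$ on $D\rtimes\TT$. Takai duality \cite{Tak75} is a natural isomorphism $(D\rtimes\TT)\rtimes_\beta\ZZ\cong D\otimes\mathcal K$. The Pimsner--Voiculescu sequence \cite{PV80} of $\beta$ thus becomes an exact sequence
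\begin{equation}\label{pv}
\cdots\to K_*(D\rtimes\TT)\xrightarrow{1-\beta_*}K_*(D\rtimes\TT)\to K_*(D)\to K_{*-1}(D\rtimes\TT)\to\cdots,
\end{equation}
natural for equivariant $*$-homomorphisms; see \cite[Section~10]{Bla98}. We need the following concrete consequence.

\begin{lemma}\label{circle}
Let $B\subset D$ be $C^*$-algebras on a Hilbert space $H$. Let $(p_n)_{n\in\ZZ}$ be mutually orthogonal projections on $H$ with sum $1$, and put $u_\lambda=\sum_n\lambda^np_n$ for $\lambda\in\TT$. Assume that $\Ad u_\lambda$ defines a point-norm continuous action on $D$ preserving $B$. Define
$$\widehat D:=\overline{\operatorname{span}}\,\{(ap_{n+j})_{n\in\ZZ}:a\in D,\ j\in\ZZ\}\subset\prod_{n\in\ZZ}B(H),$$
and define $\widehat B$ likewise. Then these are $C^*$-algebras, and if $\widehat B\subset\widehat D$ is a $K$-equivalence, so is $B\subset D$.
\end{lemma}

\begin{proof}
The regular representation of $D\rtimes\TT$ on $L^2(\TT,H)$ is faithful. Conjugate it by multiplication by the function $\lambda\mapsto u_\lambda$, and use Fourier series to identify $L^2(\TT,H)$ with $\bigoplus_{n\in\ZZ}H$. Then $a\in D$ acts as $(a)_n$, and $\lambda\in\TT$ acts as $(\lambda^{-n}u_\lambda)_n$. The functions $\lambda\mapsto\lambda^{-j}a$ span a dense subspace of $D\rtimes\TT$, and such a function acts as
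$$\Big(\int_\TT\lambda^{-j-n}au_\lambda\,d\lambda\Big)_n=(ap_{n+j})_n.$$
Thus $\widehat B\subset\widehat D$ is the inclusion $B\rtimes\TT\to D\rtimes\TT$. Now apply the five lemma to \eqref{pv}.
\end{proof}

\subsection{The quantitative coarse Baum--Connes conjecture}

Let $K^{\varepsilon,r}_*$ denote controlled $K$-theory, formed from $\varepsilon$-almost projections and unitaries of propagation at most $r$ \cite{Yu98,OOY15}. Evaluation at zero gives the quantitative assembly maps
$$\mu_k^{\varepsilon,r}:K_*(C^*_L(P_k(Z)))\to K_*^{\varepsilon,r}(C^*(P_k(Z))).$$

\begin{definition}[\cite{Zha24}, {\cite[Section~3.2]{DT26}}]
A space $Z$ satisfies the \emph{quantitative coarse Baum--Connes conjecture} if both of the following hold.
\begin{enumerate}[i)]
\item For every $k$ there is $\varepsilon\in(0,\frac1{24})$ such that, for every $r>0$, the kernel of $\mu_k^{\varepsilon,r}$ maps to zero in $K_*(C^*_L(P_{k'}(Z)))$ for some $k'\ge k$.
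\item For every $k$ there is $\varepsilon\in(0,\frac1{24})$ such that, for every $r>0$, the group $K_*^{\varepsilon,r}(C^*(P_k(Z)))$ maps into the image of $\mu_{k'}^{\varepsilon',r'}$ for some $k'>k$, $r'>r+1$ and $\varepsilon'\in(\varepsilon,\frac1{24})$.
\end{enumerate}
\end{definition}

We use this definition only through the next theorem, which is also recorded in \cite[Remark~3.17]{DT26}. It expresses the principle that a uniform statement about classes over $Z$ is a statement about sequences of such classes.

\begin{theorem}[Zhang, {\cite[Theorem~4.15]{Zha24}}]\label{zhang}
A uniformly locally finite metric space $Z$ satisfies the quantitative coarse Baum--Connes conjecture if and only if $Z^\infty$ satisfies the coarse Baum--Connes conjecture.
\end{theorem}

\subsection{Subspaces and ideals}

For a subspace $U\subset Z$, put
$$I(U,Z):=\overline{\bigcup_{R}A(N_R(U))}.$$
Since elements of $A[Z]$ have finite width, this is an ideal of $A(Z)$. An element $f\in A(Z)$ belongs to it exactly when $q_{N_R(U)}fq_{N_R(U)}\to f$ as $R\to\infty$.

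\begin{lemma}\label{ideal}
The inclusion $A(U)\subset I(U,Z)$ is a $K$-equivalence.
\end{lemma}

\begin{proof}
The inclusion $U\subset N_R(U)$ is a coarse equivalence, so it induces isomorphisms on the domain and on the target of the assembly map; see \cite[Chapters~5--7]{WY20}. By \eqref{ses} and the five lemma, $A(U)\subset A(N_R(U))$ is a $K$-equivalence. Let $R\to\infty$.
\end{proof}

The next lemma is the usual Eilenberg swindle, as in \cite{Yu98}.

\begin{lemma}\label{discrete}
If distinct points of a space $E$ are at infinite distance, then $K_*(A(E))=0$.
\end{lemma}

\begin{proof}
Here $A(E)$ consists of all bounded uniformly continuous $f:[0,\infty)\to\ell^\infty(E,\mathcal K(\mathcal H))$ with $f(0)=0$. Extend each $f$ by zero to negative times and put $(\tau_sf)(t)=f(t-s)$ for $s\ge0$. By uniform continuity, $\tau_1$ is homotopic to the identity. Choose isometries $v_0,v_1,\dots$ of $\mathcal H$ with $\sum_nv_nv_n^*=1$, and let
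$$\Phi(f)=\sum_{n\ge0}v_n\tau_n(f)v_n^* .$$
The sum is finite at each time, so $\Phi$ is an endomorphism of $A(E)$. It is the orthogonal sum of $\Ad v_0$ and $\Ad v\circ\Phi\circ\tau_1$, where $v=\sum_nv_{n+1}v_n^*$. Both $v_0$ and $v$ are isometries in the multiplier algebra. Hence $\Phi_*=\mathrm{id}+\Phi_*$, and the identity of $K_*(A(E))$ is zero.
\end{proof}

\section{Proof of the main theorem}

We work with a class of spaces that contains $X*Y$ and is stable under cutting at given word lengths.

\begin{definition}
Let $T$ be a forest with a root in each component. Attach a nonempty metric space $M_v$, called a \emph{piece}, to each vertex $v$. For each non-root vertex $v$, join a chosen point $e_v\in M_v$ by an edge of length $1$ to a chosen point of the piece at the parent of $v$. Let $Z$ be the set of all points of all pieces.

The \emph{route} from $z\in M_v$ to $z'\in M_{v'}$ follows the arc from $v$ to $v'$ in $T$. We define $d(z,z')$ by adding $1$ for each edge crossed and, for each piece visited, the distance between the points of entry and exit. If there is no such arc, $d(z,z')=\infty$. When $Z$ is countable and uniformly locally finite, we call it a \emph{forest of spaces}.

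The \emph{height} $h(z)$ of $z\in M_v$ is the distance in $T$ from $v$ to its root. We write $Z^{\sep}=\bigsqcup_vM_v$ for the space obtained by deleting all edges.
\end{definition}

Thus $A[Z^{\sep}]$ consists of those $f\in A[Z]$ each of whose footprints lies in a single piece. For integers $a\le b$, let $Z_{a,b}$ be the forest of spaces formed by the pieces of height in $[a,b]$ and the edges between them, rooted at the lowest piece of each component. The distance in $Z_{a,b}$ equals the distance in $Z$ if the route stays in $Z_{a,b}$, and it is infinite otherwise.

Now let $X$ and $Y$ be uniformly locally finite metric spaces with base points $e_X$ and $e_Y$. As in \cite[Section~4]{DT26}, the \emph{free product} $X*Y$ is the set of finite words whose letters lie alternately in $X$ and in $Y$, including the empty word $\phi$. Base points are allowed as letters. It is a forest of spaces with the following pieces and edges:
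\begin{enumerate}[i)]
\item the root piece is $\{\phi\}$;
\item for each word $w$ not ending in $X$, there is a piece $wX\cong X$, and $we_X$ is joined to $w$;
\item for each word $w$ not ending in $Y$, there is a piece $wY\cong Y$, and $we_Y$ is joined to $w$.
\end{enumerate}
Height is word length. Uniform local finiteness holds because each point meets at most two edges and a route of length $R$ crosses at most $R$ edges. The distance formulas in \cite{DT26}, read so that the pieces are isometric copies of the factors, differ from this metric by at most $2$. By Lemma~\ref{model}, such a change does not affect the obstruction algebras.

\begin{lemma}\label{bounded}
If $Z$ is a forest of spaces of bounded height, then $A(Z^{\sep})\subset A(Z)$ is a $K$-equivalence.
\end{lemma}

\begin{proof}
We use induction on the maximal height $m$. If $m=0$, then $Z=Z^{\sep}$. For $m\geq1$, put $U=Z_{0,m-1}$ and $V=Z_{m,m}$. Then $U$ has the metric restricted from $Z$, while $V$ is the separated union of the top pieces. Since $Z^{\sep}=U^{\sep}\sqcup V$, the inductive hypothesis reduces us to showing that $A(U)\oplus A(V)\subset A(Z)$ is a $K$-equivalence. Consider the diagram
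\[
\begin{tikzcd}
0\arrow[r]&A(U)\arrow[r]\arrow[d]&A(U)\oplus A(V)\arrow[r]\arrow[d]&A(V)\arrow[r]\arrow[d,"\theta"]&0\\
0\arrow[r]&I(U,Z)\arrow[r]&A(Z)\arrow[r]&A(Z)/I(U,Z)\arrow[r]&0.
\end{tikzcd}
\]
The left arrow is a $K$-equivalence by Lemma~\ref{ideal}. By the five lemma, it suffices to show that $\theta$ is surjective and that its kernel has zero $K$-theory.

Let $f\in A[Z]$ have width at most $R$, and put $C=Z\setminus N_R(U)$. A route between different top pieces passes through $U$, so a subset of $C$ of diameter at most $R$ lies in one piece. Hence $q_Cfq_C\in A[V]$. Each footprint of $f-q_Cfq_C$ meets $N_R(U)$, and so lies in $N_{2R}(U)$. Therefore $f-q_Cfq_C\in I(U,Z)$. This shows that $\theta$ has dense image, so it is surjective.

Let $E\subset V$ consist of the points $e_v$ of the top pieces. For $R\ge1$, the set $N_R(U)\cap V$ is the $(R-1)$-neighborhood of $E$ in $V$. The characterization of the ideals by compressions therefore gives
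$$\ker\theta=A(V)\cap I(U,Z)=I(E,V).$$
Distinct points of $E$ are at infinite distance in $V$, so $K_*(I(E,V))=0$ by Lemmas~\ref{ideal} and~\ref{discrete}.
\end{proof}

The circle action removes the bound on the height.

\begin{proposition}\label{forest}
For every forest of spaces $Z$, the inclusion $A(Z^{\sep})\subset A(Z)$ is a $K$-equivalence.
\end{proposition}

\begin{proof}
For $n\in\ZZ$, let $p_n$ be the projection of $H_Z$ corresponding to the measures $\xi$ for which the minimum of $h$ on $\supp\xi$ is $n$. Put $u_\lambda=\sum_n\lambda^np_n$. If $f\in A[Z]$ has width at most $R$, then $p_mfp_n=0$ for $|m-n|>R$. Hence $u_\lambda fu_\lambda^*$ is a trigonometric polynomial in $\lambda$, and $\Ad u_\lambda$ is a continuous action on $A(Z)$. It preserves $A(Z^{\sep})$. Lemma~\ref{circle} thus applies, with functions of $t$ acting on $\bigoplus_{t>0}H_Z$.

For $N\in\mathbb N$, let
$$W_N:=\bigsqcup_{n\in\ZZ}Z_{n-N,\,n+N},$$
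a forest of spaces of height at most $2N$. The elements of $A[W_N]$ are the sequences $(f_n)_{n\in\ZZ}$ with $f_n\in A[Z_{n-N,n+N}]\subset A[Z]$ for which the norm bound, the modulus of continuity and conditions (i) and (ii) of Lemma~\ref{model} are uniform in $n$. The algebras $A(W_N)$ increase with $N$. We claim that
\begin{equation}\label{key}
\widehat{A(Z)}=\overline{\bigcup_NA(W_N)}
\qquad\text{and}\qquad
\widehat{A(Z^{\sep})}=\overline{\bigcup_NA(W_N^{\sep})}.
\end{equation}

Let $f\in A[Z]$ have width at most $R\in\mathbb N$, and let $j\in\ZZ$. A footprint of $fp_{n+j}$ has diameter at most $R$ and contains a point of height $n+j$. The routes between its points therefore stay at heights within $2R$ of $n+j$. For $N=|j|+2R$, the footprint lies in $Z_{n-N,n+N}$ and has the same diameter there. Thus $(fp_{n+j})_n\in A[W_N]$.

Conversely, let $(f_n)_n\in A[W_N]$. For $|i|,|j|\le N$, define
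$$g_{ij}(t):=\sum_{n\in\ZZ}p_{n+i}f_n(t)p_{n+j}.$$
The summands have mutually orthogonal domains and mutually orthogonal ranges. So the sum converges strongly, and $g_{ij}$ inherits the norm bound, the modulus of continuity and conditions (i) and (ii) from $(f_n)_n$. Only finitely many summands survive compression by $q_F$ for a finite $F$, which gives (iii). Hence $g_{ij}\in A[Z]$, and
$$(f_n)_n=\sum_{|i|,|j|\le N}(p_{n+i}f_np_{n+j})_n=\sum_{|i|,|j|\le N}(g_{ij}\,p_{n+j})_n\in\widehat{A(Z)} .$$
This proves the first equality in \eqref{key}. Both constructions preserve the property that each footprint lies in a single piece, so they prove the second equality too.

By Lemma~\ref{bounded}, each inclusion $A(W_N^{\sep})\subset A(W_N)$ is a $K$-equivalence. By \eqref{key} and the continuity of $K$-theory, so is $\widehat{A(Z^{\sep})}\subset\widehat{A(Z)}$. Lemma~\ref{circle} completes the proof.
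\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z$ be either $X*Y$ or $(X*Y)^\infty$. In both cases $Z$ is a forest of spaces whose pieces are one-point roots and countably infinitely many copies of each of $X$ and $Y$. Thus $Z^{\sep}=E\sqcup X^\infty\sqcup Y^\infty$, where $E$ is the separated union of the roots. Proposition~\ref{forest} and Lemma~\ref{discrete} give
$$K_*\big(A((X*Y)^\infty)\big)\;\cong\;K_*(A(X^\infty))\oplus K_*(A(Y^\infty))\;\cong\;K_*(A(X*Y)).$$
By \eqref{cbc} and Theorem~\ref{zhang}, the vanishing of the left, middle and right groups is equivalent to (2), (1) and (3), respectively.
\end{proof}

\begin{remark}
The proof of $(1)\Leftrightarrow(2)$ applies unchanged to the model of \cite{FM23} built from reduced words, with all points of $X$ and $Y$ as nets, since its sheets form a forest of spaces. It also applies to the free product of finitely generated groups $G$ and $H$ with a word metric. That space is coarsely equivalent to the forest of spaces whose pieces are the left cosets of $G$ and of $H$, with an edge joining the two copies of each group element.
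\end{remark}

\begin{thebibliography}{CDGY03}

\bibitem[BD01]{BD01} G.~Bell and A.~Dranishnikov. On asymptotic dimension of groups. \emph{Algebr. Geom. Topol.} 1 (2001), 57--71.

\bibitem[Bla98]{Bla98} B.~Blackadar. \emph{$K$-theory for operator algebras}. Second edition, Cambridge University Press, 1998.

\bibitem[CDGY03]{CDGY03} X.~Chen, M.~Dadarlat, E.~Guentner and G.~Yu. Uniform embeddability and exactness of free products. \emph{J. Funct. Anal.} 205 (2003), 168--179.

\bibitem[Cun81]{Cun81} J.~Cuntz. A class of $C^*$-algebras and topological Markov chains II. \emph{Invent. Math.} 63 (1981), 25--40.

\bibitem[DT26]{DT26} J.~Deng and R.~Toyota. The quantitative coarse Baum--Connes conjecture for free products. arXiv:2604.15154.

\bibitem[FM23]{FM23} T.~Fukaya and T.~Matsuka. Free products of coarsely convex spaces and the coarse Baum--Connes conjecture. arXiv:2303.13701.

\bibitem[GWY24]{GWY24} E.~Guentner, R.~Willett and G.~Yu. Dynamical complexity and controlled operator $K$-theory. \emph{Ast\'erisque} 451 (2024).

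\bibitem[Has16]{Has16} K.~Hasegawa. Bass--Serre trees of amalgamated free product $C^*$-algebras. arXiv:1609.08837.

\bibitem[HLS02]{HLS02} N.~Higson, V.~Lafforgue and G.~Skandalis. Counterexamples to the Baum--Connes conjecture. \emph{Geom. Funct. Anal.} 12 (2002), 330--354.

\bibitem[HRY93]{HRY93} N.~Higson, J.~Roe and G.~Yu. A coarse Mayer--Vietoris principle. \emph{Math. Proc. Cambridge Philos. Soc.} 114 (1993), 85--97.

\bibitem[Oka02]{Oka02} R.~Okayasu. Cuntz--Krieger--Pimsner algebras associated with amalgamated free product groups. \emph{Publ. Res. Inst. Math. Sci.} 38 (2002), 147--190.

\bibitem[OO01]{OO01} H.~Oyono-Oyono. Baum--Connes conjecture and group actions on trees. \emph{$K$-Theory} 24 (2001), 115--134.

\bibitem[OOY15]{OOY15} H.~Oyono-Oyono and G.~Yu. On quantitative operator $K$-theory. \emph{Ann. Inst. Fourier} 65 (2015), 605--674.

\bibitem[PV80]{PV80} M.~Pimsner and D.~Voiculescu. Exact sequences for $K$-groups and Ext-groups of certain cross-product $C^*$-algebras. \emph{J. Operator Theory} 4 (1980), 93--118.

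\bibitem[Roe93]{Roe93} J.~Roe. Coarse cohomology and index theory on complete Riemannian manifolds. \emph{Mem. Amer. Math. Soc.} 104 (1993), no.~497.

\bibitem[Tak75]{Tak75} H.~Takai. On a duality for crossed products of $C^*$-algebras. \emph{J. Funct. Anal.} 19 (1975), 25--39.

\bibitem[WY20]{WY20} R.~Willett and G.~Yu. \emph{Higher index theory}. Cambridge University Press, 2020.

\bibitem[Yu97]{Yu97} G.~Yu. Localization algebras and the coarse Baum--Connes conjecture. \emph{$K$-Theory} 11 (1997), 307--318.

\bibitem[Yu98]{Yu98} G.~Yu. The Novikov conjecture for groups with finite asymptotic dimension. \emph{Ann. of Math.} 147 (1998), 325--355.

\bibitem[Yu00]{Yu00} G.~Yu. The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space. \emph{Invent. Math.} 139 (2000), 201--240.

\bibitem[Zha24]{Zha24} J.~Zhang. On the quantitative coarse Baum--Connes conjecture with coefficients. arXiv:2410.11929.

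\end{thebibliography}

\end{document}
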